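\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\baselinestretch}{1.1}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\Cox}{\hfill$\Box$\par\medskip}
\newcommand{\pf}[1]{\noindent{\bf #1:}\ }
\newcommand{\ee}{\epsilon}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Et}{\widetilde{\bf E}}
\newcommand{\F}{{\cal F}}
\newcommand{\CC}{{\cal C}}
\newcommand{\BB}{{\cal B}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\begin{center}
{\large\bf THE PHASE BOUNDARY FOR CRITICAL RANDOM WALK IN\\
RANDOM ENVIRONMENT ON TREES OF EXPONENTIAL GROWTH}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}

\noindent{\bf ABSTRACT:}\\
Pemantle showed, for a class of environments with backward push $\beta>0$,
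that RWRE on a tree of size $\exp(\beta n+cn^{1/3})$ changes from recurrent
to transient somewhere between two values of $c$. We prove that every
environment with $\beta>0$ has a single critical value $c_*\in[0,\infty]$,
and we compute it for all but an exceptional class of heavy-tailed laws. At
$c_*$ itself we locate the boundary through every order of iterated
logarithms. On irregular trees no capacity gauge characterizes transience.
We give instead a test along rays which, on every tree, is necessary and
sufficient up to polynomial and logarithmic factors.
\vspace{3ex}

\section{Introduction}

The type of a random walk in a random environment (RWRE) on a tree is
decided, to first order, by comparing two numbers. Lyons and Pemantle
\cite{LP} proved transience when the Hausdorff dimension of the tree exceeds
the backward push $\beta$ of the environment, and recurrence when it is
smaller. At equality, mean-zero environments were studied by Pemantle and
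Peres \cite{PP}, and environments with $\beta>0$ by Pemantle \cite{Pe}. He
found constants $c_1,c_2$ such that growth at most $\exp(\beta n+c_1n^{1/3})$
forces recurrence, while positive capacity in gauge
$\exp(-\beta n-c_2n^{1/3})$ forces transience. His theorem leaves three gaps.
The constants do not match. The environment must be ``top-heavy'' and must
satisfy a lattice or density condition. Finally, growth and capacity are not
complementary hypotheses. This paper addresses all three. We begin with the
setting, which is that of \cite{Pe}.

A tree $\Gamma$ is locally finite and rooted at $\rho$, and each of its
vertices has a child. We write $\sigma'$ for the parent of $\sigma$,
$|\sigma|$ for its level and $\Gamma_n$ for the set of vertices at level $n$.
The relation $\tau\le\sigma$ means that $\tau$ lies on the path from $\rho$ to
$\sigma$, and $\sigma\wedge\tau$ is the last common ancestor. The boundary
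$\partial\Gamma$ is the set of rays $\xi=(\rho,\xi_1,\xi_2,\dots)$. For a
probability measure $\mu$ on $\partial\Gamma$, let $\mu(\sigma)$ be the mass of
the rays through $\sigma$. A {\em gauge} is a positive nonincreasing sequence
$\phi$, and $\Gamma$ has {\em positive capacity} in gauge $\phi$ if some $\mu$
has
\[
I_\phi(\mu)=\iint\phi(|\xi\wedge\eta|)^{-1}\,d\mu(\xi)\,d\mu(\eta)<\infty .
\]
A tree is {\em spherically symmetric} if degrees depend only on the level.

The walk has random, positive, nearest-neighbor transition probabilities $q$.
We assume that the variables
$X(\sigma)=\ln\big(q(\sigma',\sigma)/q(\sigma',\sigma'')\big)$, $|\sigma|\ge2$,
are independent copies of a real random variable $X$. The {\em backward push}
is
\[
\beta=-\ln\min_{0\le t\le1}\E e^{tX},
\]
and {\bf we assume throughout that $\beta>0$}. The minimum is then attained at
a unique $\lambda\in(0,1]$. Define a tilted and rescaled variable $Y$ by
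\[
\E g(Y)=e^{\beta}\,\E\big[e^{\lambda X}g(\lambda X)\big],
\qquad\mbox{and put}\quad m=\E Y,\quad V=\E Y^2 .
\]
The left tail of $Y$ decays exponentially, since $\E e^{-Y}=e^\beta$. Also
$-\infty<m\le0$, since $\E e^{tX}$ decreases on $[0,\lambda]$. In \cite{Pe},
$X$ is called {\em top-heavy} if $\lambda<1$ and $\E e^{tX}<\infty$ for some
$t>\lambda$. In that case $m=0$ and $Y$ has all moments. In general, define
$A\in[0,\infty]$ by
\begin{equation}\label{defA}
A=\begin{cases}
\pi^2V/2 & \mbox{if } m=0,\ \lambda<1,\\
\pi^2V/8 & \mbox{if } m=0,\ \lambda=1,\\
\infty & \mbox{if } m<0,\ \lambda<1,\\
\lim_{x\to\infty}x^2\,\P(Y>x) & \mbox{if } m<0,\ \lambda=1,
\mbox{ and the limit exists.}
\end{cases}
\end{equation}

\begin{thm}\label{main}
For every $X$ with $\beta>0$ there is a constant $c_*\in[0,\infty]$ such that
the following hold on every tree.
\begin{quote}
$(i)$ If $c<c_*$ and $|\Gamma_n|\le e^{\beta n+cn^{1/3}}$ for all large $n$,
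then RWRE is a.s.\ recurrent.

$(ii)$ If $c>c_*$ and $\Gamma$ has positive capacity in gauge
$e^{-\beta n-cn^{1/3}}$, then RWRE is a.s.\ transient.
\end{quote}
Whenever $A$ is defined, $c_*=\frac32(6A)^{1/3}$. In particular, every
top-heavy $X$ has
\[
c_*=\tfrac32\,(3\pi^2V)^{1/3}.
\]
\end{thm}

\noindent{\bf Remark:} The number $A$ is defined whenever $m=0$ or $V<\infty$.
Suppose, for example, that $X$ is normal with mean $-a<0$ and variance $v$.
Then $c_*$ equals $\frac32(6\pi^2\beta)^{1/3}$ for $a<v$, equals
$\frac32(3\pi^2\beta/2)^{1/3}$ for $a=v$, and vanishes for $a>v$.
\medskip

The next theorem decides the case $c=c_*$. Let $\ell_1=\ln n$,
$\ell_{j+1}=\ln\ell_j$ and $L_j=\ell_1\cdots\ell_j$. For an integer $r\ge1$
and a real number $b$, put
\[
h_{r,b}(n)=c_*n^{1/3}\Big(1-\frac1{L_1^2}-\dots-\frac1{L_{r-1}^2}
-\frac b{L_r^2}\Big).
\]

\begin{thm}\label{fine}
Suppose that $m=0$ and $\E|Y|^{2+\gamma}<\infty$ for some $\gamma>0$, as holds
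for every top-heavy $X$. Let $r\ge1$.
\begin{quote}
$(i)$ If $b>1$ and $|\Gamma_n|\le e^{\beta n+h_{r,b}(n)}$ for all large $n$,
then RWRE is a.s.\ recurrent.

$(ii)$ If $b\le1$ and $\Gamma$ has positive capacity in gauge
$e^{-\beta n-h_{r,b}(n)}$, then RWRE is a.s.\ transient.
\end{quote}
\end{thm}

For instance, on a spherically symmetric tree with
\[
\ln|\Gamma_n|=\beta n+c_*n^{1/3}\Big(1-\frac b{\ln^2n}+O(\ln^{-3}n)\Big),
\]
the walk is transient if and only if $b\le1$ (for $b\le1$, apply part $(ii)$
to $h_{2,1}$). Thus the critical value $c_*$ belongs to the transient phase.

The remaining gap, between growth and capacity, cannot be closed by a better
choice of gauge.

\begin{pr}\label{nogauge}
Suppose that $0<A<\infty$. There is no gauge in which positive capacity is
equivalent to transience, even among spherically symmetric trees with
$\ln|\Gamma_n|=\beta n+O(n^{1/3})$.
\end{pr}

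What takes the place of capacity is an optimal stopping problem for a single
random walk. Let $X_1,X_2,\dots$ be independent copies of $X$, with natural
filtration $(\F_n)$ and partial sums $S_n$, where $S_0=0$. Put
$U_n=\min_{0\le k\le n}e^{S_k}$.

\begin{defn}
A positive sequence $f$ is {\em viable} if $\inf_T\E[f(T)U_T]>0$, where $T$
ranges over bounded stopping times.
\end{defn}

Viability is preserved by increasing $f$ or multiplying it by a positive
constant. Like positivity of capacity, it depends only on large $n$, so we
specify sequences and gauges only for large $n$. For a ray $\xi$ in the
support of $\mu$, put $f_\xi(n)=1/\mu(\xi_n)$. For the uniform measure on a
spherically symmetric tree, $f_\xi(n)=|\Gamma_n|$.

\begin{thm}\label{rays}
Let $\Gamma$ be any tree and $X$ any random variable with $\beta>0$.
\begin{quote}
$(i)$ If, for some $\mu$, the sequence $n^{-3}f_\xi(n)$ is viable for a set of
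rays of positive measure, then RWRE is a.s.\ transient.

$(ii)$ If RWRE is transient then, for some $\mu$, the sequence
$n^4f_\xi(n)\ln(ef_\xi(n))$ is viable for almost every ray.
\end{quote}
\end{thm}

\noindent{\bf Remark:} On trees of exponential growth the two conditions
differ by a power of $n$, which is invisible on the scale of
Theorems~\ref{main} and~\ref{fine}. We do not obtain an exact criterion on the
polynomial scale. Some factor is needed in $(i)$, as the example
$X\equiv-\beta$, $|\Gamma_n|\asymp e^{\beta n}$ shows. Nor do we determine in
general the true order of the correction when $c_*$ is $0$ or $\infty$; one
such case is settled at the end of Section~2.
\medskip

The closest earlier results, apart from \cite{Pe}, concern branching
processes. The scale $n^{1/3}$ goes back to Kesten \cite{Ke}. Jaffuel
\cite{Ja} proved that $\frac32(3\pi^2V)^{1/3}n^{1/3}$ is the critical
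absorbing barrier for a branching random walk on a Galton--Watson tree. The
differential equation used below appears in his proof, and the sparse dips
used for Proposition~\ref{nogauge} are suggested by his discussion of general
barriers. For branching Brownian motion, Roberts \cite{Ro} proved survival at
the curve corresponding to $h_{1,1}$, and noted that he had no matching
extinction result. The factor of four between the first two lines of
(\ref{defA}) was found by Faraud, Hu and Shi \cite{FHS} in the displacement of
recurrent RWRE on Galton--Watson trees. None of these theorems is used in our
proofs.

The argument has three steps. Section~2 proves Theorem~\ref{rays} and so
removes the tree from the problem. Transience comes from a weighted form of
Lyons' second moment method \cite{Ly2}. The converse turns an optimal random
cutset into a measure on rays. Section~3 studies viability of
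$e^{\beta n+h(n)}$. After tilting, the height of the walk above its running
minimum must be kept below a barrier $H$, at a cost of $A/H^2$ per step. This
leads to the equation
\[
H'=h'-A/H^2 ,
\]
and viability corresponds to the existence of a solution that stays positive.
Explicit test functions give the cost with a small enough error, and need no
lattice or density assumption. Section~4 analyzes the equation. Near $c_*$ it
becomes a Riccati equation, and the iterated logarithms are those of the
classical oscillation theory of Kneser, Hille and Hartman; see \cite{Hi}.

\section{Reductions}

We use standard facts about electrical networks, for which see \cite{LyP}.
With a suitable choice of $X(\sigma)$ at level one, the walk corresponds to
the network in which the edge $\sigma'\sigma$ has conductance $e^{S(\sigma)}$,
where $S(\sigma)=\sum_{\rho<\tau\le\sigma}X(\tau)$. Changing finitely many
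$X(\sigma)$ changes the conductances by bounded factors. Hence we may take all
the $X(\sigma)$ to be i.i.d., and transience has probability zero or one.

Join a new vertex to $\rho$ by a unit resistor. Let $\CC_N\le1$ be the
effective conductance from this vertex to $\Gamma_N$, and let
$\CC=\lim\CC_N$. Then RWRE is transient if and only if $\E\CC>0$. Let
$\F_\sigma$ be generated by the variables $X(\tau)$ with $\tau\le\sigma$, and
put
\[
U(\sigma)=\min_{\tau\le\sigma}e^{S(\tau)},\qquad
R(\sigma)=\sum_{\tau\le\sigma}e^{-S(\tau)}\le\frac{|\sigma|+1}{U(\sigma)} ,
\]
where $\tau=\rho$ is included. As in \cite[Lemma 2]{Pe}, every finite set
$\Pi$ of vertices that meets all rays satisfies
\begin{equation}\label{cut}
\CC\le\sum_{\sigma\in\Pi}U(\sigma).
\end{equation}
Indeed, the weakest edges on the paths to the vertices of $\Pi$ separate the
new vertex from infinity. The following lemma gives a bound in the other
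direction.

\begin{lem}\label{second}
Let $M(\sigma)\ge0$ be $\F_\sigma$-measurable, with $0<M(\rho)<\infty$ and
$M(\sigma)=\sum_{\tau:\,\tau'=\sigma}\E(M(\tau)\mid\F_\sigma)$ for all
$\sigma$. If $\sum_\sigma\E[M(\sigma)^2R(\sigma)]<\infty$, then RWRE is
transient.
\end{lem}

\pf{Proof} Thomson's principle, applied to the flow that delivers $M(\sigma)$
to each $\sigma\in\Gamma_N$, gives
\[
\Big(\sum_{\sigma\in\Gamma_N}M(\sigma)\Big)^2\le\CC_N
\sum_{\sigma,\tau\in\Gamma_N}M(\sigma)M(\tau)R(\sigma\wedge\tau).
\]
If $\sigma\wedge\tau=\zeta$, then $M(\sigma)$ and $M(\tau)$ are conditionally
independent given $\F_\zeta$. So the pairs that meet at $\zeta$ contribute at
most $\E[M(\zeta)^2R(\zeta)]$ to the mean of the double sum. By
Cauchy--Schwarz, $M(\rho)^2\le\E\CC_N\sum_\zeta\E[M(\zeta)^2R(\zeta)]$. Let
$N\to\infty$. \Cox

\begin{lem}\label{snell}
If $f$ is viable, there is a martingale $(M_n)$ with $M_0>0$ and
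$0\le M_n\le f(n)U_n$. It can be chosen to depend measurably on $f$.
\end{lem}

\pf{Proof} Put $J^N_N=f(N)U_N$ and
$J^N_n=\min\{f(n)U_n,\E(J^N_{n+1}\mid\F_n)\}$ for $n<N$. Backward induction
gives $J_0^N=\min_{T\le N}\E[f(T)U_T]$. As $N\to\infty$, the $J_n^N$ decrease
to limits $J_n\le\min\{f(n)U_n,\E(J_{n+1}\mid\F_n)\}$, and viability says that
$J_0>0$. Put $M_0=J_0$ and $M_{n+1}=M_nJ_{n+1}/\E(J_{n+1}\mid\F_n)$, with
$0/0=0$. By induction $M_n\le J_n$. In particular $M_n=0$ when the denominator
vanishes, so $(M_n)$ is a martingale. Each conditional expectation is an
integral over one coordinate, so everything is a Borel function of
$(f,X_1,\dots,X_n)$. \Cox

\pf{Proof of Theorem~\ref{rays}$(i)$} Let $M^\xi$ be the martingale of
Lemma~\ref{snell} for $(n+1)^{-3}f_\xi(n)$ when this sequence is viable, and
let $M^\xi=0$ otherwise. For $\sigma\in\Gamma_n$, evaluate $M_n^\xi$ at the
variables along the path to $\sigma$ and put
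\[
M(\sigma)=\int_{\{\xi:\ \xi_n=\sigma\}}M_n^\xi\,d\mu(\xi).
\]
These weights satisfy the recursion in Lemma~\ref{second}, and $M(\rho)>0$.
Since $f_\xi(n)=1/\mu(\sigma)$ on the domain of integration,
$M(\sigma)\le(n+1)^{-3}U(\sigma)$. Therefore
\[
\sum_{\sigma\in\Gamma_n}\E[M(\sigma)^2R(\sigma)]
\le(n+1)^{-2}\sum_{\sigma\in\Gamma_n}\E M(\sigma)=(n+1)^{-2}M(\rho),
\]
which is summable. \Cox

For the converse we construct a random ray together with the environment along
it. The difficulty is that the future of the ray carries information about the
past of the environment. We arrange that this information passes through one
variable, which effectively takes only polynomially many values.
\medskip

\pf{Proof of Theorem~\ref{rays}$(ii)$} {\em Step 1: rounding.} At level
$n\ge1$, round each variable down to a multiple of $2^{-i}$, where
$n^2\le2^i<2n^2$. Hats denote quantities built from the rounded variables.
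Since $\sum n^{-2}<2$, we have $\hat S\le S$ and $\hat U\le U\le e^2\hat U$.
The height $D=\hat S-\ln\hat U$ at level $n$ is a nonnegative multiple of
$2^{-i}$. Writing $y^\pm=\max(\pm y,0)$, we have
\[
D(\tau)=(D(\tau')+\hat X(\tau))^+,\qquad
\hat U(\tau)=\hat U(\tau')\,e^{-(D(\tau')+\hat X(\tau))^-}.
\]

{\em Step 2: the optimal cutset.} For a function $J$ on
$\Gamma\times[0,\infty)$ put
\[
\BB J(\sigma,z)=\sum_{\tau:\,\tau'=\sigma}
\E\Big[e^{-(z+\hat X(\tau))^-}J\big(\tau,(z+\hat X(\tau))^+\big)\Big].
\]
Define $J^N=1$ at levels $N$ and beyond, and $J^N=\min(1,\BB J^N)$ at earlier
levels. Let $\Pi$ consist of the first vertex on each ray at which
$J^N(\sigma,D(\sigma))=1$. By backward induction,
$\E\sum_{\sigma\in\Pi}\hat U(\sigma)=J^N(\rho,0)$. The functions $J^N$
decrease to a limit $J\le\min(1,\BB J)$. By (\ref{cut}) and transience,
\[
J_*:=J(\rho,0)\ge e^{-2}\,\E\CC>0 .
\]

{\em Step 3: the measure.} Let $\Q$ be the law of the following Markov chain,
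started at $(\rho,0)$. From $(\sigma,z)$, choose a child $\tau$ and a real
number $x$ with probability
\[
\frac{e^{-(z+\hat x)^-}J(\tau,(z+\hat x)^+)}{\BB J(\sigma,z)}\;\P(X\in dx),
\]
and move to $(\tau,(z+\hat x)^+)$. The chain stays where $J>0$, so it is well
defined. It produces a ray $\xi$, variables $X_1,X_2,\dots$ and heights
$D_1,D_2,\dots$. Let $\mu$ be the law of $\xi$. Write $d{\bf x}$ for the event
$(X_1,\dots,X_n)\in d{\bf x}$. Multiplying the transition probabilities and
using $J\le\min(1,\BB J)$ gives
\begin{equation}\label{dom}
\Q(\xi_n=\sigma,\,d{\bf x})\le J_*^{-1}\,\hat U_n\,\P(d{\bf x}).
\end{equation}
Put $\nu_n(\sigma,z)=\Q(D_n=z\mid\xi_n=\sigma)$. Given
$(\xi_n,D_n)=(\sigma,z)$, the ray is independent of $(X_1,\dots,X_n)$ by the
Markov property. Its conditional law is at most
$\mu/(\mu(\sigma)\nu_n(\sigma,z))$. Hence the conditional law $\Q_\xi$ given
the whole ray satisfies, for almost every $\xi$ and all $n$,
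\begin{equation}\label{dom2}
\nu_n(\xi_n,D_n)\,\Q_\xi(d{\bf x})\le J_*^{-1}f_\xi(n)\,U_n\,\P(d{\bf x}).
\end{equation}

{\em Step 4: $\nu_n$ is not too small.} Put
$y=\lambda^{-1}\ln(n^2f_\xi(n))$ and $a_n=n^4\ln(ef_\xi(n))$. Both depend only
on $\xi_n$. On $\{D_n>y\}$ we have
$\hat U_n\le\hat U_n^{\lambda}\le e^{\lambda S_n-\lambda y}$. Since
$\E e^{\lambda S_n}\le1$, inequality (\ref{dom}) gives
\[
\Q(D_n>y\mid\xi_n)\le J_*^{-1}f_\xi(n)e^{-\lambda y}=J_*^{-1}n^{-2}.
\]
There are at most $2n^2y+1$ possible values of $D_n$ in $[0,y]$, so
\[
\Q\big(D_n\le y,\ \nu_n(\xi_n,D_n)<1/a_n\bigm|\xi_n\big)
\le(2n^2y+1)/a_n=O(n^{-2}\ln n),
\]
uniformly in $\xi_n$. By Borel--Cantelli,
$\inf_{n\ge1}a_n\nu_n(\xi_n,D_n)>0$ holds $\Q$-a.s. For almost every $\xi$ we
may therefore choose $\delta>0$ such that this infimum exceeds $\delta$ with
$\Q_\xi$-probability at least $1/2$. For every bounded stopping time $T\ge1$,
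summing (\ref{dom2}) over the events $\{T=n\}$ now gives
\[
\delta/2\le\int a_T\,\nu_T(\xi_T,D_T)\,d\Q_\xi
\le J_*^{-1}\,\E[a_Tf_\xi(T)U_T].
\]
Thus $a_nf_\xi(n)$ is viable. \Cox

\begin{cor}\label{red}
$(i)$ If $|\Gamma_n|\le f(n)$ for all large $n$ and $f$ is not viable, then
RWRE is recurrent. $(ii)$ If $\Gamma$ has positive capacity in gauge $\phi$
and $n^{-3}/\phi(n)$ is viable, then RWRE is transient.
\end{cor}

\pf{Proof} A bounded stopping time $T$, applied along every ray, defines a
cutset. By (\ref{cut}), $\E\CC\le\E[\,|\Gamma_T|\,U_T]$, which proves $(i)$.
If $I_\phi(\mu)<\infty$, then for almost every $\xi$,
\[
\sup_n\frac{\mu(\xi_n)}{\phi(n)}
\le\int\phi(|\xi\wedge\eta|)^{-1}d\mu(\eta)<\infty .
\]
So $f_\xi$ is at least a constant multiple of $1/\phi$, and
Theorem~\ref{rays}$(i)$ applies. \Cox

\noindent{\bf Remark:} If $\E e^{2X}<\E e^X$, then RWRE is transient if and
only if $\Gamma$ has positive capacity in gauge $e^{-\beta n}$. This extends
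the criterion for $X\equiv-\beta$, which is due to Lyons \cite{Ly1}. To see
it, note that convexity forces $\lambda=1$, so $\E e^X=e^{-\beta}$. Effective
conductance is concave in the edge conductances, so $\E\CC$ is at most the
value of $\CC$ for $X\equiv-\beta$. This proves necessity. For sufficiency,
apply Lemma~\ref{second} with
$M(\sigma)=\mu(\sigma)e^{S(\sigma)+\beta|\sigma|}$. At level $n$,
\[
\E[M(\sigma)^2R(\sigma)]=\mu(\sigma)^2e^{\beta n}
\sum_{k=0}^n(\E e^{2X}/\E e^X)^k,
\]
and $\sum_\sigma\mu(\sigma)^2e^{\beta|\sigma|}\le I_\phi(\mu)/(1-e^{-\beta})$
for $\phi(n)=e^{-\beta n}$.

\section{Large deviation estimates}

Call $h$ a {\em viable exponent} if $f(n)=e^{\beta n+h(n)}$ is viable. Let
$\Et$ denote expectation under the tilted law, which makes the variables
$Y_n=\lambda X_n$ independent copies of $Y$. Put
\[
Z_n=\lambda(S_n-\ln U_n),\qquad W_n=U_n^{1-\lambda},\qquad
\kappa=(1-\lambda)/\lambda .
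\]
The density of $\P$ with respect to the tilted law on $\F_n$ is
$e^{-\beta n-\lambda S_n}$. Hence
\begin{equation}\label{tilt}
\E[f(T)U_T]=\Et\big[e^{h(T)-Z_T}W_T\big].
\end{equation}
Here $Z_0=0$, $W_0=1$, $Z_{n+1}=(Z_n+Y_{n+1})^+$ and
$W_{n+1}=W_ne^{-\kappa(Z_n+Y_{n+1})^-}$. Extend any function $g$ on
$[0,\infty)$ to a function $\bar g$ on the line by $\bar g(y)=g(0)e^{\kappa y}$
for $y<0$, and put $Kg(z)=\E\bar g(z+Y)$. Then
\begin{equation}\label{K}
\Et\big[W_{n+1}g(Z_{n+1})\mid\F_n\big]=W_n\,Kg(Z_n).
\end{equation}
On large scales, the origin absorbs when $\lambda<1$ and reflects when
$\lambda=1$. This is the source of the factor of four in (\ref{defA}).

For a positive barrier $H$, let $T_H$ be the first $n$ with $Z_n>H(n)$, and
put $p_n=\Et[W_n;\,T_H>n]$. Since $W_n$ is nonincreasing, the choice
$T=\min(T_H,N)$ in (\ref{tilt}) gives
\begin{equation}\label{stop}
\inf_T\E[f(T)U_T]\le\sum_{n=1}^Ne^{h(n)-H(n)}p_{n-1}+e^{h(N)}p_N .
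\end{equation}

To treat both main theorems at once, we call $\ee=\ee(w)$ a {\em tolerance}
in either of two cases. It may be a constant in $(0,1/100)$. Alternatively, if
$m=0$ and $\E|Y|^{2+\gamma}<\infty$ with $0<\gamma\le1$, it may be the
function $w^{-\gamma/5}$.

\begin{lem}\label{step}
Suppose that $A<\infty$. There is a constant $B$, depending only on the law of
$X$, with the following property. For each tolerance and all large $w$ there
are functions $g_w,G_w:[0,\infty)\to[0,2]$ that vanish on $(w,\infty)$, with
$G_w\ge1/w$ on $[0,w]$, such that
\[
Kg_{w'}(z)>e^{-(A+B\ee)/w^2}g_w(z),\qquad
KG_{w'}(z)\le e^{-(A-B\ee)/w^2}G_w(z)
\]
whenever $0\le z\le w$ and $|w'-w|\le2w^{-3/2}$.
\end{lem}

\pf{Proof} All asymptotics are as $w\to\infty$, uniformly in $z$ and $w'$.

{\em The case $m=0$.} Let $\omega=\pi$ if $\lambda<1$ and $\omega=\pi/2$ if
$\lambda=1$. Then $A=\omega^2V/2$, and $V>0$ because $\beta>0$. For
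$k\asymp1/w$, the quantity $\Delta=\E[Y^2\min(1,k|Y|)]$ is $o(\ee^4)$ for
either kind of tolerance. Hence
\begin{equation}\label{err1}
\P(|Y|>\ee/k)\le k^2\Delta/\ee^3=o(\ee k^2).
\end{equation}
Also $|\E e^{ikY}-1+Vk^2/2|\le k^2\Delta$. So, uniformly in $\theta$,
\begin{equation}\label{err2}
\E\sin(\theta-kY)=(1-Vk^2/2)\sin\theta+o(\ee k^2).
\end{equation}

For the lower function, take
\[
k=\frac{\omega+2\ee}{w},\qquad a(y)=\sin(k(w-y)-\ee)+\sin\ee,\qquad
g_w=a\one_{[0,w]}.
\]
The function $a$ is nonnegative on $[0,w]$ and nonpositive on $[w,w+1/k]$. On
$[-1/k,0]$ it is at most $a(0)$. There $\bar g_w=a(0)$, because either
$a(0)=0$ or $\kappa=0$. Thus $\bar g_w\ge a$ on $[-1/k,w+1/k]$. Moreover
$\sup|g_w-g_{w'}|=O(|w-w'|/w)=o(\ee k^2)$. By (\ref{err1}) and (\ref{err2}),
\[
Kg_{w'}(z)\ge(1-Vk^2/2)\,a(z)+\tfrac12Vk^2\sin\ee-o(\ee k^2)
>(1-Vk^2/2)\,g_w(z).
\]

For the upper function, take instead
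\[
k=\frac{\omega-6\ee}{w},\qquad a(y)=\sin(k(w-y)+3\ee)-\ee,\qquad
G_w=a\one_{[0,w]}.
\]
On the interval $[-\ee/k,w+\ee/k]$ the argument of the sine lies in
$[2\ee,\omega-2\ee]$, so $a\ge\ee/2\ge1/w$ there. On $[-\ee/k,0]$ we have
$a(y)\ge a(0)e^{\kappa y}$. For $\lambda=1$ this holds because $a$ decreases
there, and for $\lambda<1$ because $|(\ln a)'|\le2k/\ee\le\kappa$. Replacing
$w$ by $w'$ changes $a$ by $o(\ee k^2)$ for $|y|\le2w$. Consequently
$\bar G_{w'}\le a+o(\ee k^2)$ on $[-\ee/k,w+\ee/k]$, and
\[
KG_{w'}(z)\le(1-Vk^2/2)\,a(z)-\tfrac12Vk^2\ee+o(\ee k^2)
\le(1-Vk^2/2)\,G_w(z).
\]
For both choices of $k$ we have $Vk^2/2=(A+O(\ee))w^{-2}$, which finishes this
case.

{\em The case $m<0$, $\lambda=1$.} Now $\ee$ is constant and $\kappa=0$. The
function $G_w=\one_{[0,w]}$ works, since $KG_{w'}(z)\le1-\P(Y>w')$. For the
lower function, take
\[
k=(1+\ee)\frac{\ln w}{w},\qquad\chi(y)=\min(1,e^{k(y-w)}),\qquad g_w=1-\chi .
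\]
Replacing $w$ by $w'$ changes $g_w$ by $O(w^{-5/2}\ln w)$. Replacing
$\chi((z+Y)^+)$ by $\chi(z+Y)$ changes its mean by at most
$k\chi(0)\E Y^-=o(w^{-2})$, because $\chi(0)=w^{-1-\ee}$. By dominated
convergence, $\E[e^{kY};Y\le1/k]\le1-k|m|/2$ for large $w$. Therefore
\[
Kg_{w'}(z)\ge g_w(z)+\tfrac12|m|k\chi(z)-\E[\chi(z+Y);\,Y>1/k]-o(w^{-2}).
\]
If $z\ge\ee w$, then $k\chi(z)\ge w^{\ee^2-2}$, while the expectation is at
most $\P(Y>1/k)=O(k^2)$. So $Kg_{w'}(z)>g_w(z)$. If $z<\ee w$, then
$g_w(z)=1-o(1)$, and the expectation is at most
\[
\P\big(Y>(1-2\ee)w\big)+w^{-\ee}\,\P(Y>1/k)
=\big(A(1-2\ee)^{-2}+o(1)\big)w^{-2}.
\]
In either range the required inequality holds with $B=5A+1$. \Cox

From now on, write $\alpha_\pm(w)=\big(A\pm(B+1)\ee(w)\big)w^{-2}$.

\begin{lem}\label{tube}
Suppose that $A<\infty$, and fix a tolerance. There is a $w_0$ with the
following property. Let $H\ge w_0$ be continuous and piecewise $C^1$ on
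$[0,N]$ or on $[0,\infty)$, with $|H'|\le H^{-3/2}$. Put
$I_\pm(t)=\int_0^t\alpha_\pm(H(s))\,ds$.
\begin{quote}
$(i)$ For all $n$ in the domain of $H$, $\;p_n\le2H(n)e^{-I_-(n)}$.

$(ii)$ If the domain is $[0,\infty)$ and $H(n)+I_+(n)\le h(n)+O(1)$, then $h$
is a viable exponent.
\end{quote}
\end{lem}

\pf{Proof} For $t\in[n,n+1]$ we have $|H(t)-H(n)|\le2H(n)^{-3/2}$. So
$I_\pm(n+1)-I_\pm(n)$ differs from $\alpha_\pm(H(n))$ by at most
$\ee(H(n))H(n)^{-2}$, once $w_0$ is large. By (\ref{K}) and Lemma~\ref{step},
the process $e^{I_-(n)}W_nG_{H(n)}(Z_n)\one_{\{T_H>n\}}$ is a supermartingale
under the tilted law. It starts at a value at most $2$, and
$G_{H(n)}\ge1/H(n)$ on $[0,H(n)]$. This proves $(i)$.

Similarly, $M_n=e^{I_+(n)}W_ng_{H(n)}(Z_n)$ is a submartingale, and
$\Et M_1>0$ by the strict inequality in Lemma~\ref{step}. Since $M_n=0$ unless
$Z_n\le H(n)$, the hypothesis of $(ii)$ gives $M_n\le Ce^{h(n)-Z_n}W_n$ for
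some constant $C$. By optional stopping, (\ref{tilt}) is at least
$C^{-1}\Et M_1$ for every bounded $T\ge1$. \Cox

The next lemma is a converse to part $(ii)$.

\begin{lem}\label{ode}
Suppose that $0<A<\infty$, and fix a tolerance with $(B+1)\ee(w)\le A/2$ for
large $w$. Let $h\in C^1[1,\infty)$ be a viable exponent with
$h'(t)=O(t^{-2/3})$. Then for every large $w_1$, the equation
\begin{equation}\label{eqode}
H'=h'+2/t-\alpha_-(H)
\end{equation}
has a solution $H>w_1$ on some half-line $[t_0,\infty)$.
\end{lem}

\pf{Proof} Constants in this proof do not depend on $t_0$. Choose $C$ with
$|h(t)|\le Ct^{1/3}$. For a large integer $t_0$, let $H=(C+1)t_0^{1/3}$ on
$[0,t_0]$, and continue $H$ by (\ref{eqode}) until it reaches $w_1$. For
$t\ge t_0$ we have $H(t)=O(t^{1/3})$, and hence $|H'|=O(H^{-2})$. So
Lemma~\ref{tube} applies if $w_1$ is large.

Suppose that $H$ reaches $w_1$ at a finite time, with integer part $N$. Then
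$N\ge t_0$ and $H(N)\le w_1+1$. For $n\le t_0$, the $n$th summand in
(\ref{stop}) is at most $\exp(-t_0^{1/3})$. For $t_0\le n\le N$, integrating
(\ref{eqode}) gives
\[
H(n)+I_-(n)\ge h(n)+t_0^{1/3}+2\ln(n/t_0).
\]
By Lemma~\ref{tube}$(i)$, the $n$th summand is then
$O\big(n^{1/3}(t_0/n)^2\exp(-t_0^{1/3})\big)$. Because $H(N)$ is bounded, the
last term of (\ref{stop}) obeys the same bound with $n=N$. Altogether,
\[
\inf_T\E[f(T)U_T]=O\big(t_0^{4/3}\exp(-t_0^{1/3})\big).
\]
For large $t_0$ this contradicts viability, so $H$ never reaches $w_1$. \Cox

\begin{lem}\label{inf}
If $A=\infty$, then $cn^{1/3}$ is not a viable exponent for any $c>0$.
\end{lem}

\pf{Proof} Use the constant barrier $H\equiv w$. Let $p_n(z)$ denote the value
of $p_n$ when $Z_0=z$ and $W_0=1$. Fix $\delta>0$ and put
$n=\lceil\delta w^2\rceil$. We claim that $\sup_{0\le z\le w}p_n(z)\le2/3$ for
arbitrarily large $w$. Write $\Sigma_n=Y_1+\dots+Y_n$. There are three cases.

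If $\limsup x^2\P(Y>x)=\infty$, the claim follows from
$p_n(z)\le(1-\P(Y>w))^n$.

If $m<0$ and $\lambda<1$, then $W_n\le\min(1,e^{\kappa(w+\Sigma_n)})$. This
tends to zero in probability, by the law of large numbers.

In the remaining case, $m=0$, $V=\infty$ and $\P(|Y|>x)=O(x^{-2})$. Thus
$x^2\P(|Y|>x)=o(\E[Y^2;|Y|\le x])$, which is the criterion for attraction to
the normal law \cite[XVII.5]{Fe}. So $\Sigma_n/b_n$ converges in law to a
standard normal variable, where $b_n^2\sim n\E[Y^2;|Y|\le b_n]$. In particular
$b_n/\sqrt n\to\infty$. Since $Z_n\ge\Sigma_n$, we get
$p_n(z)\le\P(\Sigma_n\le w)\to1/2$. This proves the claim.

Now take $N=\lfloor(w/2c)^3\rfloor$. By the claim and the Markov property, the
right side of (\ref{stop}) is at most
$Ne^{-w/2}+e^{w/2}(2/3)^{\lfloor N/n\rfloor}$. Since $N/n\sim w/(8c^3\delta)$,
this tends to zero for small $\delta$. \Cox

\section{Proof of the main theorems}

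\pf{Proof of Theorem~\ref{main}} Define
\[
c_*=\inf\{c:\ cn^{1/3}\mbox{ is a viable exponent}\},
\]
with $\inf\emptyset=\infty$. Deterministic times in (\ref{tilt}) show that
$c_*\ge0$. Part $(i)$ follows from Corollary~\ref{red}$(i)$. If $c>c_*$, then
$cn^{1/3}-3\ln n$ eventually exceeds a viable exponent, so part $(ii)$ follows
from Corollary~\ref{red}$(ii)$.

It remains to evaluate $c_*$. For $A=\infty$ use Lemma~\ref{inf}. For finite
$A$ we use constant tolerances and the identity
\[
\inf_{y>0}\,(y+3a/y^2)=\tfrac32(6a)^{1/3}\qquad(a\ge0).
\]
If $c>\frac32(6A)^{1/3}$, choose $\ee$ and $y>0$ with
$y+3(A+(B+1)\ee)/y^2\le c$. For large $t_0$, the barrier
$H(t)=y(t+t_0)^{1/3}$ satisfies the hypotheses of Lemma~\ref{tube}$(ii)$ with
$h(t)=ct^{1/3}$. Hence $c_*\le\frac32(6A)^{1/3}$, which settles the case
$A=0$.

Let $A>0$, and suppose that $h(t)=ct^{1/3}$ is viable for some
$c<\frac32(6A)^{1/3}$. Take $H$ from Lemma~\ref{ode}, and write $s=\ln t$ and
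$H(t)=t^{1/3}y(s)$. Equation (\ref{eqode}) becomes
\begin{equation}\label{y}
y'=t^{2/3}h'(t)+2t^{-1/3}
-\frac13\Big(y+\frac{3(A-(B+1)\ee)}{y^2}\Big).
\end{equation}
The first term on the right equals $c/3$. If $\ee$ was chosen small enough,
the right side is eventually less than a negative constant. This is
impossible, because $y$ stays positive. \Cox

\pf{Proof of Theorem~\ref{fine}} We may assume that $\gamma\le1$, and we use
the tolerance $w^{-\gamma/5}$. Regard the $L_j$ as functions of $s=\ln t$, so
that $L_1=s$, $L_2=s\ln s$, and so on. Put
\[
\Phi_{r,b}=\frac14\Big(\sum_{j<r}L_j^{-2}+bL_r^{-2}\Big),\qquad
v_r=\frac12\sum_{j\le r}L_j^{-1}.
\]
Then $h_{r,b}=c_*t^{1/3}(1-4\Phi_{r,b})$ and $\Phi_{r,b}'=O(s^{-3})$. From
$L_j'=2v_jL_j$ we obtain
\begin{equation}\label{ric}
v_r'+v_r^2+\Phi_{r,1}=0 .
\end{equation}
Let $y_*=(6A)^{1/3}=2c_*/3$, and substitute $H(t)=y_*t^{1/3}(1+2v(s))$ with
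$v>-1/2$. Direct calculation gives
\begin{equation}\label{sub}
\frac{t^{2/3}}{2y_*}\Big(H'+\frac A{H^2}-h_{r,b}'\Big)
=v'+\theta(v)v^2+\Phi_{r,b}+O(s^{-3}),\qquad
\theta(v)=\frac{1+4v/3}{(1+2v)^2}.
\end{equation}
Here $H$ and $h$ are differentiated in $t$, and $v$ in $s$. Note also that if
$H/t^{1/3}$ is bounded below, then $t^{2/3}(\alpha_\pm(H)-AH^{-2})$ decays
exponentially in $s$.

{\em Transience.} Take $b=1$ and $v=v_{r+1}$. Since $v>0$, we have
$\theta(v)\le1$. By (\ref{ric}), the right side of (\ref{sub}) is at most
$-\frac14L_{r+1}^{-2}+O(s^{-3})$, and the first term dominates. Hence
$H'+\alpha_+(H)\le h_{r,1}'$ on some half-line $[t_0,\infty)$. There
$H'=O(H^{-2})$. Take $t_0$ large and make $H$ constant on $[0,t_0]$.
Lemma~\ref{tube}$(ii)$ shows that $h_{r,1}$ is a viable exponent, for every
$r$. If $b\le1$, then $h_{r,b}(n)-3\ln n\ge h_{r+1,1}(n)$ for large $n$. Part
$(ii)$ now follows from Corollary~\ref{red}$(ii)$.

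{\em Recurrence.} By Corollary~\ref{red}$(i)$, it suffices to show that
$h_{r,b}$ is not viable for $b>1$. Suppose that it is, and take $H$ from
Lemma~\ref{ode}. By (\ref{y}), $y'\le C-A/(2y^2)$ for some constant $C>0$. If
$y^2$ ever fell below $A/(2C+2)$, then $y'\le-1$ would hold from that point
on, contradicting positivity. So $y=H/t^{1/3}$ is bounded below, and
(\ref{eqode}) and (\ref{sub}) give
\begin{equation}\label{v}
v'+\theta(v)v^2+\Phi_{r,b}=O(s^{-3}).
\end{equation}
Since $\Phi_{r,b}\ge1/(4s^2)$, the function $v$ is eventually strictly
decreasing. It is therefore bounded, and $v'\le-\theta_0v^2$ for large $s$ and
some $\theta_0>0$. If $v$ became negative, this inequality would drive it
below $-1/2$. So $v>0$ and $(1/v)'\ge\theta_0$, whence $v=O(1/s)$. We may
therefore replace $\theta(v)$ by $1$ in (\ref{v}). Fixing $b_1\in(1,b)$, we
get
\[
v'+v^2+\Phi_{r,b_1}\le0\qquad\mbox{for all large }s .
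\]
Put $u=L_r(v-v_r)$. By (\ref{ric}) and $L_r'=2v_rL_r$,
\[
u'\le-\frac{u^2+(b_1-1)/4}{L_r}.
\]
Divide by $u^2+(b_1-1)/4$ and integrate. The left side stays bounded, being an
increment of an arctangent. The right side tends to $-\infty$, because
$\int^\infty ds/L_r=\infty$. This contradiction proves part $(i)$. \Cox

\pf{Proof of Proposition~\ref{nogauge}} Fix $\delta\in(0,c_*/3)$ and an
infinite set ${\cal N}$ of positive integers. We first construct a spherically
symmetric tree on which RWRE is transient, such that
$\ln|\Gamma_n|=\beta n+O(n^{1/3})$ and
$|\Gamma_n|\le e^{\beta n+\delta n^{1/3}}$ for infinitely many $n\in{\cal N}$.

Fix a constant tolerance, and choose $y>\delta$ with
$3(A+(B+1)\ee)/y^2<\delta/3$. Take $t_0$ large, and then $n_j\in{\cal N}$ with
$n_1$ large and $n_{j+1}\ge2n_j$. Let $H(t)=y(t+t_0)^{1/3}$, except on the
intervals $|t-n_j|\le n_j^{9/10}$. On each of these, let $H$ descend linearly
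to $H(n_j)=\delta n_j^{1/3}/3$ and then return linearly. The slopes of these
dips are $O(n_j^{-17/30})=o(H^{-3/2})$. So $h=H+I_+$ is a viable exponent, by
Lemma~\ref{tube}$(ii)$. The first $j$ dips add only $O(n_j^{7/30})$ to $I_+$.
Hence
\[
h(n)=O(n^{1/3}),\qquad h(n_j)\le(2\delta/3+o(1))\,n_j^{1/3}.
\]
Since $h'\to0$, the sequence $n^3e^{\beta n+h(n)}$ is eventually increasing.
Rounding it up to powers of two gives, for large $n$, the level sizes of a
spherically symmetric tree. RWRE on this tree is transient by
Theorem~\ref{rays}$(i)$, and the construction is complete.

Now suppose that positive capacity in gauge $\phi$ is equivalent to transience
for the trees in the proposition. Every $\mu$ satisfies
\[
I_\phi(\mu)\ge\phi(n)^{-1}\sum_{\sigma\in\Gamma_n}\mu(\sigma)^2
\ge\frac1{\phi(n)|\Gamma_n|},
\]
so $1/\phi(n)=O(|\Gamma_n|)$ on each tree just constructed. It follows that
$1/\phi(n)\le e^{\beta n+2\delta n^{1/3}}$ for all large $n$, since otherwise
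we could take ${\cal N}$ to be the set of exceptions. Consider a spherically
symmetric tree with $|\Gamma_n|\asymp e^{\beta n+3\delta n^{1/3}}$. Its
uniform measure has energy at most $\sum_n1/(\phi(n)|\Gamma_n|)<\infty$. But
RWRE on this tree is recurrent by Theorem~\ref{main}$(i)$, a contradiction.
\Cox

\noindent Keywords: RWRE, tree, tree-indexed random walk, capacity, optimal
stopping, Riccati equation

\noindent Subject classification: Primary: 60K37. Secondary: 60G50, 60G40,
60J80.

\end{document}
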